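\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\ret}{\kw{ret}\;}
\newcommand{\doin}[2]{\kw{do}\;#1\leftarrow #2\;\kw{in}\;}
\newcommand{\ite}[3]{\kw{if}\;#1\;\kw{then}\;#2\;\kw{else}\;#3}
\newcommand{\cse}[3]{\kw{case}\;#1\;\kw{of}\;(x.#2\mid x.#3)}
\newcommand{\unit}{\kw{unit}}
\newcommand{\bool}{\kw{bool}}
\newcommand{\true}{\kw{true}}
\newcommand{\false}{\kw{false}}
\newcommand{\lst}{\kw{list}\;}
\newcommand{\op}{\mathit{op}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ev}[2]{\lfloor #1\rfloor_{#2}}
\newcommand{\abs}[1]{\langle #1\rangle}
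\newcommand{\E}{\mathcal{E}}
\newcommand{\cC}{\underline{C}}
\newcommand{\cD}{\underline{D}}
\newcommand{\Lfull}{\mathcal{L}_{\mathrm{full}}}
\newcommand{\WN}{W_{\mathbb N}}
\newcommand{\WZ}{W_{\mathbb Z}}
\newcommand{\WD}{W_{\mathbb D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\code}{code}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\cl}{cl}

\begin{document}

\title{Deciding the Correctness of Effect Handlers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a type system with local effect theories, a handler is well typed only if it respects the equations of the computations it handles. This condition is undecidable in general, so such systems rely on auxiliary logics and on proofs supplied by the programmer.

We show that the exact semantic condition is decidable, at all higher-order types and whatever equations are being checked, provided the operation clauses define no further handlers and run in \emph{admissible} theories. These include pure, probabilistic and weighted computation, and every finitary theory with a decidable word problem once a free binary operation is added. They are closed under adding exceptions, state, and ordered or unordered output. In contrast, the problem is undecidable for clauses that run in idempotent nondeterminism alone, and for unrestricted theories it is at least as hard as true higher-order arithmetic.
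\end{abstract}

\noindent
An algebraic effect is specified by operations and equations~\cite{PP03}. A handler gives the operations a new meaning, and it is \emph{correct} if that meaning satisfies the equations~\cite{PP13}. Luk\v{s}i\v{c} and Pretnar~\cite{LP} place the equations in computation types, which makes correctness a premise of a typing rule. As correctness is undecidable~\cite{PP13}, they leave this premise to an auxiliary logic. Their strongest logic,~$\Lfull$, accepts exactly the semantically correct handlers, but comes with no means of checking them. Their deductive logics need proofs, sometimes by induction, and the automation of these proofs is left open.

We prove that $\Lfull$ itself is decidable for a large class of handlers. For this class, the type system needs neither a choice of logic nor any proofs from the programmer. Section~\ref{sec:overview} describes the result informally, and the remainder is organized as follows:
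\begin{itemize}
\item Section~\ref{sec:language} recalls the calculus and states the main theorem. It reduces the theorem to deciding equality in the set-theoretic model of a $\lambda$-calculus with sums and several monads.
\item Section~\ref{sec:forms} gives the algorithm, which evaluates each term to a finite table of canonical forms.
\item Section~\ref{sec:sound} shows that equal tables give equal denotations. Section~\ref{sec:complete}, which contains the main argument, proves the converse.
\item Section~\ref{sec:limits} shows that neither hypothesis of the main theorem can be dropped.
\end{itemize}
Related and future work are discussed in Section~\ref{sec:conclusion}.

\section{Overview}\label{sec:overview}

\subsection{Correct handlers}

Take an operation $\mathit{choose}:\unit\to\bool$, write $c_1\oplus c_2$ for the induced binary choice, and consider the equation $z_1\oplus z_2\sim z_2\oplus z_1$. One example in~\cite{LP} handles choice by the clause
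\[
  \mathit{choose}(\_;k)\mapsto k\;\true;\ k\;\false
\]
in a theory with a single output operation whose calls commute. The handler is correct if
\begin{equation}\label{eq:yield}
  f_1\,();\ f_2\,() \;=\; f_2\,();\ f_1\,()
\end{equation}
holds for all $f_1$ and $f_2$ that return $\unit$. The axioms only exchange single calls, and the proof in~\cite{LP} takes two inductions over computations.

For a second example, let the clauses run in the theory of a fair coin, and let $b$ and $r$ be arbitrary probabilistic procedures. Von Neumann's method for removing the bias of $b$ gives the clause
\[
  \mathit{choose}(\_;k)\mapsto
  \doin{x}{b\,()}\doin{y}{b\,()}\ite{x=y}{r\,()}{k\;x}.
\]
It also respects commutativity, because two independent samples may be exchanged.

Two theories are involved in each example. The \emph{handled} theory only supplies a finite list of equations to check. The difficulty lies in the theory in which the clauses \emph{run}, since we must quantify over all its computations. If the clauses are higher-order, we must also quantify over functions that inspect and return such computations.

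\subsection{Deciding correctness}

The algorithm evaluates both sides symbolically. It branches on every unknown of sum type, and it treats an unknown computation as a new operation that satisfies only the laws common to all computations of its type.

The hard part is to show that no further laws exist. No actual computation is generic, because it has finitely many outcomes and repeated calls must eventually repeat one. Moreover, an unknown function may be applied to an argument whose meaning depends on that same function. We therefore give each unknown computation a large finite pool of outcomes and resolve all branches at random. We then prove that the symbolic result can be read back from the denotation, using only those runs in which no outcome is repeated.

This is impossible for idempotent nondeterminism, where one run may hide another, and there correctness is undecidable. Adding a single unconstrained action to that theory makes it decidable.

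\section{Language}\label{sec:language}

\subsection{Local effect theories}

We use the recursion-free calculus of~\cite{LP}. Its value types are $\unit$, $\bool$, function types $A\to\cC$ and handler types $\cC\Rightarrow\cD$. In a computation type $A\,!\,\Sigma/\E$, the signature $\Sigma$ is a finite set of operations $\op:A_\op\to B_\op$. The theory $\E$ is a finite set of equations
\[
  (x_i:A_i)_i;\ (z_j:B_j\to *)_j\vdash T_1\sim T_2,
  \qquad
  T::=z_j\;v\mid\ite{v}{T_1}{T_2}\mid\op(v;y.T).
\]
We add products, sums, lists with $[\,]$, $[v]$ and concatenation~$@$, and a type $\iota$ of abstract data, which denotes $\mathbb N$ and has no primitives. Types built from $\unit$ and $\iota$ by products and sums are \emph{ground}, and $\bool=\unit+\unit$.

A term is \emph{plain} if it contains no handler definition. It may still apply handlers given by variables. We assume throughout that terms carry type annotations, that every $B_\op$ is ground, and that the values in templates are plain.

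In~\cite{LP}, a computation type denotes a set of well-founded operation trees, and function and handler types denote full function sets. Each type also carries a partial equivalence relation~$\sim$. Functions are related if they map related arguments to related results. On trees, $\sim$ is the least symmetric and transitive relation closed under returns, operations and instances of $\E$, each with related arguments. We extend $\sim$ componentwise to the new types, and write $|A|$ for the set of its classes.

\begin{lemma}\label{lem:quotient}
The assignment $|{-}|$ preserves products, sums, lists and full function sets. The set $|A\,!\,\Sigma/\E|$ is the free model of $\E$ on $|A|$, with one operation for each $\op\in\Sigma$ and each element of $|A_\op|$. Plain terms preserve $\sim$ and induce their usual monadic denotation on classes.
\end{lemma}
\begin{proof}
We use simultaneous induction on the formation and typing derivations. Every map between sets of classes lifts to representatives by choice, which settles function and handler types.

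For a computation type, consider the trees whose leaves and parameters are related to themselves, and let $q$ replace each of these by its class. By rule induction, related trees are of this kind and their images under $q$ are equal in the free model. Conversely, trees with identical images are related by the rules for returns and operations. So $\sim$ descends along $q$ to a congruence that contains all instances of $\E$, and hence it is equality in the free model. Finally, $q$ commutes with returns, operations and sequencing. The other cases are immediate.
\end{proof}

Let $h=\{\op(x;k)\mapsto c_\op\}_\op$ be plain operation clauses for $\Sigma$ with result type $\cD$. Given variables $f_j:B_j\to\cD$, define a computation $T^h$ by
\[
  (z_j\;v)^h=f_j\;v,
  \qquad
  \op(v;y.T)^h=c_\op[v/x,\ (\kw{fun}\;y\mapsto T^h)/k],
\]
and componentwise on conditionals. It denotes the interpretation of $T$ given by $h$. In $\Lfull$, the clauses \emph{respect} $\E$ if the interpretations of the two sides of each equation map related arguments and environments to related results~\cite[Sections 3 and 5.3]{LP}. By Lemma~\ref{lem:quotient}, this says that
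\begin{equation}\label{eq:respects}
  \text{$T_1^h$ and $T_2^h$ have the same denotation on classes, for each $T_1\sim T_2$ in $\E$.}
\end{equation}

\subsection{A metalanguage}

We decide~\eqref{eq:respects} in a monadic metalanguage~\cite{Moggi} with types
\[
  A,B::=1\mid\iota\mid A\times B\mid A+B\mid A\to B\mid\lst A\mid MA.
\]
It has the usual terms, including $\ret t$, $\doin{x}{t}t'$ and the operations $\op(t_1,\dots,t_k)$ of each monad~$M$. Types denote sets, with full function sets, and all these sets are nonempty. There are two kinds of monads.

The \emph{weighted} monads are $\WN$, $\WZ$ and $\WD$. The first two send $X$ to the finitely supported functions from $X$ to $\mathbb N$ and $\mathbb Z$. Their operations are $0$ and $+$, and also negation for $\WZ$. The third sends $X$ to the finitely supported distributions with dyadic probabilities, and its operation is the midpoint. We regard all three as subsets of the rational vector space with basis $(\delta_a)_{a\in X}$.

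The \emph{resumption} monads are
\[
  RX=\mu Y.\ T_E(X+Y^r),
\]
where $r\geq1$ and $T_E$ is the free-model monad of a consistent finitary equational theory $E$ with a decidable word problem. If $r=1$, we require that some $E$-term depends, modulo $E$, on at least two of its variables. This is the monad of $E$ extended by one $r$-ary operation $o$ with no equations~\cite{HPP}. An element of $RX$ is an $E$-term, modulo $E$, whose variables are \emph{nodes} $\ret a$ and $o(y_1,\dots,y_r)$.

We allow $\lst A$ only if $A$ has at least two elements. Nothing is lost, because singleton types can be recognized by induction on types, and lists over them are represented by $\WN A$.

\begin{theorem}\label{thm:meta}
It is decidable whether two terms $\Gamma\vdash t_1,t_2:A$ of the metalanguage have the same denotation.
\end{theorem}

The proof occupies Sections~\ref{sec:forms}--\ref{sec:complete}.

\subsection{Admissible theories}

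\begin{definition}
A theory $\Sigma/\E$ with ground parameter types is \emph{admissible} if its free-model monad, together with its return, sequencing and operations, is defined up to isomorphism by a given type scheme and given term schemes of the metalanguage. A type is admissible if all theories in it are.
\end{definition}

\begin{proposition}
The following theories are admissible:
\begin{enumerate}
\item the empty theory, and those of commutative monoids, abelian groups and a fair coin;
\item any finitary theory with a decidable word problem, extended by a free binary operation, or by a free unary one if some term depends on at least two variables;
\item any admissible theory extended by exceptions, or by state, read-only state, ordered output or unordered output that commutes with its operations, in each case over a ground type~$G$.
\end{enumerate}
\end{proposition}
\begin{proof}
The monads in (1) are the identity, $\WN$, $\WZ$ and $\WD$. Here a fair coin is an idempotent, commutative and medial binary operation~\cite{Heckmann}. Those in (2) are resumption monads, or $1$ if the theory is inconsistent. For (3), let $F$ be the monad of the given theory. The extensions are a sum and four tensor products of theories, whose monads are~\cite{HPP}
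\[
  F(A+G),\quad G\to F(G\times A),\quad G\to FA,\quad F(\lst G\times A),\quad F(\WN G\times A).
\]
Their structure is that of the usual monad transformers, which is definable.
\end{proof}

\begin{theorem}[Main theorem]\label{thm:main}
Let $h$ be plain operation clauses for $\Sigma$ with result type $\cD$, and let $\E$ be any theory over $\Sigma$. Suppose that $\cD$ and the types that occur in $h$, $\Sigma$ and $\E$ are admissible. Then it is decidable whether $h$ respects $\E$ in $\Lfull$.
\end{theorem}
\begin{proof}
Translate computation types by the given schemes, handler types as function types, and handling as application. By Lemma~\ref{lem:quotient}, this preserves the denotation on classes of plain terms. Unused variables may be discarded, since every type has a class. Now apply Theorem~\ref{thm:meta} to the finitely many equations in~\eqref{eq:respects}.
\end{proof}

The handled theory $\Sigma/\E$ need not be admissible, and its word problem may be undecidable. All other typing rules are directed by the syntax, so we obtain:

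\begin{corollary}
Type checking with $\Lfull$ is decidable for programs in which the operation clauses of every handler satisfy the hypotheses of Theorem~\ref{thm:main}. Return clauses and the rest of the program are unrestricted.
\end{corollary}

\section{Canonical forms}\label{sec:forms}

\subsection{Normal terms}

\emph{Neutral terms} $m$ and \emph{normal terms} $t$ are given by
\begin{align*}
  m&::=x\mid m\;t\mid\pi_i\,m,\\
  t&::=m\mid()\mid(t_1,t_2)\mid\kw{in}_i\,t\mid\lambda x.t\mid[\,]\mid[t]\mid t_1@t_2\\
   &\quad\mid\ret t\mid\op(t_1,\dots,t_k)\mid\doin{x}{m}t\mid\cse{m}{t_1}{t_2},
\end{align*}
where $m$ counts as a normal term only at $\iota$ and at list types.

\begin{lemma}\label{lem:normal}
From any term we can compute a normal term with the same denotation.
\end{lemma}
\begin{proof}
We use hereditary substitution~\cite{Watkins}, at first allowing $m$ as a normal term at every type. We normalize the substitution of a normal term for $x:A$ in a normal term, by induction on $A$ and then on the latter term. The only nontrivial case is an elimination whose principal argument had head $x$, and has thus become a normal term $t$ whose type is a subexpression of $A$. Move the elimination into the branches while $t$ is a $\kw{case}$. If the elimination is a $\kw{do}$, also move it through operations and other $\kw{do}$s. It then meets a neutral term, where it stays, or the matching introduction. Contracting that redex needs at most a substitution at a proper subexpression of $A$.

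The same steps normalize an arbitrary term from the inside out. Finally, we $\eta$-expand.
\end{proof}

\subsection{Syntax of forms}

Fix infinitely many \emph{names} of each type. The objects below are finite, and type-preserving permutations of names act on them. Each object $e$ thus has a least finite \emph{support} $\supp e$, and a name lies in it exactly when swapping that name with a fresh one changes $e$. The support of a tuple or a finite set is the union of the supports of its members, and equivariant maps do not enlarge supports~\cite{Pitts}. The following notions are defined by one simultaneous induction.

\paragraph{Neutrals and tables}
A \emph{neutral} is a well-typed expression
\[
  n::=z\mid d_A\mid n\cdot v\mid n.1\mid n.2,
\]
where $z$ is a name, $d_A$ is a fixed constant of type $A$, and $n\cdot v$ applies $n$ to a form $v$. If $n$ has type $A_1\times A_2$ or $A_1+A_2$, then $n.i$ has type $A_i$. A \emph{guard} is a neutral of sum type, and an \emph{oracle} $\omega$ is any map from guards to $\{1,2\}$.

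A \emph{table} is a function on oracles that depends on only finitely many guards. There is a least such set, and we call its members \emph{essential}. An \emph{abstraction} $\beta=\abs{z}\Phi$ binds a name $z$ in a table $\Phi$ of forms, \emph{all of whose essential guards have $z$ in their support}. We identify abstractions up to renaming $z$. For a name $u\notin\supp\beta$, we write $\beta[u]$ for the table obtained by renaming $z$ to $u$.

\paragraph{Forms}
The \emph{forms} of type $1$, $A\times B$ and $A+B$ are $()$, pairs of forms and injections of forms. A form of type $\iota$ is a neutral. A form of type $\lst A$ is a finite word whose letters are forms of type $A$ or neutrals of type $\lst A$. A form of type $A\to B$ is an abstraction of a name of type $A$ in forms of type $B$.

A form of type $RA$ is an $E$-term, modulo $E$, whose variables are \emph{nodes}
\[
  \ret v,\qquad o(e_1,\dots,e_r),\qquad n\star\beta.
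\]
Here $v$ is a form of type $A$, the $e_i$ are forms of type $RA$, $n$ is a neutral of some type $RB$, and $\beta$ abstracts a name of type $B$ in forms of type $RA$.

\paragraph{Weighted forms}
Let $W$ be a weighted monad. A \emph{diagram} of type $WA$ is a tuple
\[
  (V,\ (n_z)_{z\in V},\ G,\ v),
\]
taken up to renaming the finite set $V$ of bound names. If $z$ has type $B$, then $n_z$ is a neutral of type $WB$, from which $z$ is sampled. The finite set $G$ consists of guards whose supports meet $V$, and $v$ is a form of type $A$. We require that, in some ordering of $V$, the members of $V\cap\supp n_z$ precede $z$. The ordering is not part of the diagram.

We work with rational linear combinations of diagrams. The operations of $W$ act on them linearly, and $\ret v$ is the diagram with $V=G=\emptyset$. Given $n$ and $\beta=\abs z\Phi$ with $z\notin\supp n$, there are unique combinations $e_H$, indexed by the sets $H$ of essential guards, such that
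\[
  \Phi(\omega)=\sum_H\,[\,\omega=1\text{ on }H\,]\;e_H.
\]
We obtain $n\star\beta$ from $\sum_He_H$ by changing each diagram of $e_H$, with its bound names chosen fresh, as follows: add $z$ to $V$, put $n_z=n$, and add $H$ to $G$.

The forms of type $WA$ are the combinations generated by $\kw{ret}$, the operations, and $n\star\beta$. For $\WD$, the last construction is replaced by
\begin{equation}\label{eq:probbind}
  n\star\beta+e-n\star\abs z e,
\end{equation}
where $e$ is a form, regarded as a constant table, and $z\notin\supp e$. Informally, $n$ may then have any total mass, and the missing mass is given to $e$.

\begin{lemma}\label{lem:equality}
Equality of neutrals, tables and forms is decidable, and their supports are computable.
\end{lemma}
\begin{proof}
We use induction on the depth of the representations. To compare tables, identify equal guards and try all values for them. To compare abstractions, rename both bound names to one fresh name. To compare forms of type $RA$, identify equal nodes and solve the word problem of $E$. To compare diagrams, try all bijections between the bound names. Membership in a support is an equality test.
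\end{proof}

\subsection{Evaluation}

An \emph{environment} $\rho$ maps the variables in scope to neutrals. By recursion on terms, we define a table $\ev m\rho$ of neutrals and a table $\ev t\rho$ of forms. Fix an oracle $\omega$ and write $n=\ev m\rho(\omega)$. For a term $t$ under a binder $x:B$, choose a name $z\notin\supp\rho$ and put
\[
  \beta=\abs z\big(\omega'\mapsto\ev t{\rho[x\mapsto z]}(\omega\triangleleft_z\omega')\big),
\]
where $\omega\triangleleft_z\omega'$ agrees with $\omega'$ on guards whose support contains $z$, and with $\omega$ elsewhere. Then
\begin{gather*}
  \ev x\rho(\omega)=\rho(x),\qquad
  \ev{m\;t}\rho(\omega)=n\cdot\ev t\rho(\omega),\qquad
  \ev{\pi_i\,m}\rho(\omega)=n.i,\\
  \ev{\lambda x.t}\rho(\omega)=\beta,\qquad
  \ev{\doin xm t}\rho(\omega)=n\star\beta,\\
  \ev{\cse m{t_1}{t_2}}\rho(\omega)=\ev{t_i}{\rho[x\mapsto n.i]}(\omega)
  \quad\text{where } i=\omega(n).
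\end{gather*}
For $\kw{do}$ in $\WD$, we instead use~\eqref{eq:probbind} with $e=\ev t{\rho[x\mapsto d_B]}(\omega)$. A neutral of list type gives a one-letter word. Every other constructor is evaluated by the corresponding constructor of forms.

\begin{lemma}\label{lem:eval}
These equations define computable tables that are equivariant in $\rho$. In particular, their values and essential guards have support within $\supp\rho$. For every $u\notin\supp\rho$, the abstraction above satisfies
\begin{equation}\label{eq:open}
  \beta[u](\omega)=\ev t{\rho[x\mapsto u]}(\omega).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on the term. A table has finitely many values, so each equation combines finitely many tables of subterms. By equivariance, $\beta$ does not depend on the choice of $z$. Choosing $z=u$ gives~\eqref{eq:open}.
\end{proof}

The algorithm for Theorem~\ref{thm:meta} normalizes $t_1$ and $t_2$, takes an environment $\rho_0$ that maps the variables of $\Gamma$ to distinct names, and tests whether $\ev{t_1}{\rho_0}=\ev{t_2}{\rho_0}$.

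\begin{example}
Unordered output has the monad $\WN\iota\times A$. Both sides of~\eqref{eq:yield} evaluate to
\[
  \big(n_1\star\abs z\,\ret z+n_2\star\abs z\,\ret z,\ ()\big),
  \qquad\text{where } n_i=(\rho_0(f_i)\cdot()).1.
\]
\end{example}

\section{Denotation of forms}\label{sec:sound}

Fix a default element of each type, and let $\eta$ assign an element to each name. The constant $d_A$ denotes the default, and $n\cdot v$ denotes an application. At a product, $n.i$ denotes a projection. At a sum, it denotes the contents of $\sem n\eta$ if the tag is $i$, and the default otherwise. Let $\omega_\eta$ send a guard $g$ to the tag of $\sem g\eta$. We put
\begin{align*}
  \sem{\abs z\Phi}\eta\,(a)&=\sem{\Phi(\omega_{\eta'})}\eta'
    \qquad\text{where }\eta'=\eta[z\mapsto a],\\
  \sem{(V,(n_z)_z,G,v)}\eta&=\sum_{\eta'}\ \Big(\prod_{z\in V}\sem{n_z}\eta'\,(\eta'z)\Big)\,
    [\,\omega_{\eta'}=1\text{ on }G\,]\ \delta_{\sem v\eta'}.
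\end{align*}
In the sum, $\eta'$ ranges over the assignments that agree with $\eta$ outside $V$. By the ordering condition on $V$, only finitely many terms are nonzero. We extend the denotation linearly to combinations. In $R$, the node $n\star\beta$ denotes the sequencing of $\sem n\eta$ with $\sem\beta\eta$. The remaining constructors have their evident meaning.

By induction on depth, the denotation is independent of the representation, is equivariant, and depends only on the values of $\eta$ on the support. For the last claim, note that an object has two representations whose free names have only its support in common.

Summing over $z$ last shows that, for a weighted monad,
\[
  \sem{n\star\beta}\eta=\sum_a\sem n\eta\,(a)\cdot\sem\beta\eta\,(a),
\]
which is again sequencing. For $\WD$, the element $\sem n\eta$ has mass $1$, so the last two terms of~\eqref{eq:probbind} cancel. Hence every form denotes an element of its type.

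\begin{proposition}[Soundness]\label{prop:sound}
We have $\sem{\ev t\rho(\omega_\eta)}\eta=\sem t(x\mapsto\sem{\rho(x)}\eta)$. Hence $\ev{t_1}{\rho_0}=\ev{t_2}{\rho_0}$ implies $\sem{t_1}=\sem{t_2}$.
\end{proposition}
\begin{proof}
We use simultaneous induction on neutral and normal terms. In a $\kw{case}$, the oracle $\omega_\eta$ selects the actual branch, and $n.i$ denotes the actual contents. At a binder, let $\eta'=\eta[z\mapsto a]$. Objects whose support omits $z$ have the same denotation under $\eta$ and $\eta'$. This applies to every $\rho(x)$, and it also gives $\omega_\eta\triangleleft_z\omega_{\eta'}=\omega_{\eta'}$. So, by the induction hypothesis, $\sem\beta\eta\,(a)$ is the denotation of the body at $a$. This settles $\lambda$ and $\kw{do}$, and the other cases are immediate. Finally, every element of $\sem\Gamma$ has the form $\eta\circ\rho_0$.
\end{proof}

\section{Completeness}\label{sec:complete}

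Suppose that $t_1$ and $t_2$ are normal and that $\ev{t_1}{\rho_0}(\omega_0)\neq\ev{t_2}{\rho_0}(\omega_0)$. We construct an element of $\sem\Gamma$ that separates them. Let $s$ be the sum of their sizes and the length of $\Gamma$. Let $\mathcal T$ be the finite set of subexpressions of the types in $\Gamma$ and the types of their subterms.

A \emph{call} is a pair of a term and an environment that is reached in the recursive evaluation of $t_1$ or $t_2$, for some oracle, or a renaming of such a pair. There are finitely many calls up to renaming, and their environments have at most $s$ names in their support.

Let $\mathcal G$ be the set of guards that are values of $\ev m\rho$ for calls $(m,\rho)$. It is also finite up to renaming. The table of a call depends only on guards in $\mathcal G$. So all abstractions and diagrams built in calls are \emph{tame}, meaning that their essential guards, or the members of their set $G$, lie in $\mathcal G$. The diagrams bind at most $s$ names.

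\subsection{A random oracle}

Let the \emph{pool} $\Pi$ contain a set $\Pi_A$ of $N$ names for each $A\in\mathcal T$, including the names in $\rho_0$.

\begin{lemma}\label{lem:extension}
For all large $N$, there is an oracle $\omega$ with $\ev{t_1}{\rho_0}(\omega)\neq\ev{t_2}{\rho_0}(\omega)$ and the following property. Let $S\subseteq\Pi$ have at most $2s$ elements, let $V$ be a set of at most $s$ names outside $S$ with types in $\mathcal T$, and let $\omega'$ be an oracle. Then some renaming $\pi$ fixes $S$ pointwise, maps $V$ into $\Pi\setminus S$, and satisfies
\[
  \omega(\pi g)=\omega'(g)\quad\text{for all $g\in\mathcal G$ with $\supp g\subseteq S\cup V$ and $\supp g\cap V\neq\emptyset$.}
\]
\end{lemma}
\begin{proof}
Choose the values of $\omega$ uniformly and independently. With a positive probability that does not depend on $N$, it agrees with $\omega_0$ on the essential guards of the two tables.

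The number of guards $g$ in the displayed condition is bounded by some $q$ independent of $N$. Fix $S$, $V$ and $\omega'$, and choose $L=\lfloor(N-2s)/s\rfloor$ renamings under which $V$ has pairwise disjoint images in $\Pi\setminus S$. Guards $\pi g$ for different $\pi$ have different supports. So the renamings succeed independently, and they all fail with probability at most $(1-2^{-q})^L$. Up to renaming $V$, there are $O(N^{2s})$ choices of $S$, $V$ and the values of $\omega'$ that matter. The probability that the property fails therefore tends to $0$.
\end{proof}

Fix such $N\geq2$ and $\omega$. We say that $S$ \emph{covers} an object $e$ if $\supp e\subseteq S\subseteq\Pi$ and $|S|\leq s$.

\begin{lemma}\label{lem:abs}
Let $\beta\neq\beta'$ be tame abstractions of a name of type $A\in\mathcal T$, covered by $S$ and $S'$. Then $\beta[u](\omega)\neq\beta'[u](\omega)$ for some $u\in\Pi_A\setminus(S\cup S')$.
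\end{lemma}
\begin{proof}
Choose a fresh $z$ and an oracle $\omega'$ with $\beta[z](\omega')\neq\beta'[z](\omega')$. Apply Lemma~\ref{lem:extension} to $S\cup S'$, $\{z\}$ and $\omega'$, and put $u=\pi z$. The displayed condition includes all essential guards of both tables. So $\beta[u](\omega)=\pi(\beta[z](\omega'))$, and likewise for $\beta'$.
\end{proof}

A form is \emph{relevant} if it is a value of the table of a call and its support lies in $\Pi$. There are finitely many relevant forms. Let $\mathcal N$ be the finite set of neutrals whose head is in $\Pi$ or is $d_A$ with $A\in\mathcal T$, and whose arguments are relevant. Number all neutrals by distinct positive integers $\#n$.

\subsection{Generic weighted computations}

Take commuting indeterminates $w_{n,u}$, where $n$ is a neutral of a type $WB$ and $u\in\Pi_B$. For $S\subseteq\Pi$, let $\cl_S$ be the linear map that keeps a monomial $w_{n_1,u_1}\cdots w_{n_k,u_k}$ if $u_1,\dots,u_k$ are pairwise distinct and outside $S$, and deletes it otherwise. For a diagram with support within $S$, put
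\[
  \ex_S(V,(n_z)_z,G,v)=\sum_{\pi:V\hookrightarrow\Pi\setminus S}
    \Big(\prod_{z\in V}w_{\pi n_z,\pi z}\Big)\,[\,\omega=1\text{ on }\pi G\,]\ \delta_{\pi v},
\]
where $V$ is chosen disjoint from $S$, and the injections preserve types and are extended by the identity on $S$. Extend $\ex_S$ linearly. Its values are combinations of forms with polynomial coefficients. Directly from the definitions, whenever the supports lie in $S$ and $S\subseteq S'\subseteq\Pi$,
\begin{align}
  \cl_{S'}(\ex_Se)&=\ex_{S'}e,\label{eq:restrict}\\
  \ex_S(n\star\beta)&=\sum_{u\in\Pi_B\setminus S}w_{n,u}\,\ex_{S\cup\{u\}}\big(\beta[u](\omega)\big),\label{eq:exbind}\\
  \cl_S\Big(\sum_{u\in\Pi_B}w_{n,u}P_u\Big)&=\sum_{u\in\Pi_B\setminus S}w_{n,u}\,\cl_{S\cup\{u\}}P_u.\label{eq:clbind}
\end{align}

\begin{lemma}\label{lem:diagrams}
Let $e\neq e'$ be relevant forms of type $WA$ with supports within $S\subseteq\Pi$, where $|S|\leq2s$. Then $\ex_Se\neq\ex_Se'$.
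\end{lemma}
\begin{proof}
Among the diagrams with nonzero coefficient in $e-e'$, choose $D=(V,(n_z)_z,G,v)$ with $|G|$ least. Let $\omega'$ be $1$ on $G$ and $2$ elsewhere, and take $\pi$ from Lemma~\ref{lem:extension}. Consider the coefficient of $(\prod_zw_{\pi n_z,\pi z})\,\delta_{\pi v}$ in $\ex_S(e-e')$. The pair $(D,\pi)$ contributes to it.

Suppose that $D'=(V',(n'_z)_z,G',v')$ contributes through $\pi'$. Then $\sigma=\pi^{-1}\pi'$ is a bijection from $V'$ to $V$ with $\sigma n'_z=n_{\sigma z}$ and $\sigma v'=v$. Moreover, $\omega=1$ on $\pi\sigma G'$, so $\omega'=1$ on $\sigma G'$, and hence $\sigma G'\subseteq G$. Minimality gives $\sigma G'=G$, so $D'=D$. The coefficient is therefore a positive integer multiple of that of $D$.
\end{proof}

Let $\mathcal P$ be the finite set of polynomials in the $w_{n,u}$ with $n\in\mathcal N$ that have degree at most $s$, and whose coefficients lie in $2^{-s}\mathbb Z$ and have absolute value at most $(2N+2)^s$. Choose numbers $\bar w_{n,u}$ at which distinct members of $\mathcal P$ take distinct values. We take positive integers for $\WN$ and $\WZ$, and dyadic numbers in $(0,1/N)$ for $\WD$. This is possible because a nonzero polynomial does not vanish on a product of infinite sets.

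\subsection{Generic resumptions}

For a resumption monad $R$ and a nonempty set $X$, define $R^+X$ like $RX$, but with additional nodes $c_n((y_u)_{u\in\Pi_B})$ for the neutrals $n\in\mathcal N$ of the types $RB$. The \emph{height} of an element is the least $h\geq1$ for which it has a representation with nodes nested at most $h$ deep. Since $E$ is consistent, distinct nodes are distinct elements, and a node is higher than its children.

\begin{lemma}\label{lem:code}
The operations $c_n$ can be interpreted by terms in the operations of $R$ in such a way that the induced map $\code:R^+X\to RX$ is injective on elements of height at most $s$.
\end{lemma}
\begin{proof}
Put $a(y)=o(y,\dots,y)$, and let $\ell(y)$ be the greatest $j$ such that $y$ is in the image of $a^j$. It is finite by considering heights, and $\ell(a(y))=\ell(y)+1$. We first find a term $p$ that is injective on pairs and satisfies $\ell(p(y,y'))=0$.

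If $r\geq2$, take $p(y,y')=o(q,a(q),\dots,a(q))$ with $q=o(y,y',\dots,y')$. If $r=1$, there is an $E$-term $\theta(x_1,\dots,x_k)$ with $k\geq2$ that depends on all its variables. When it is applied to distinct nodes, each of them occurs in every representation of the result. So the result is not a node, and it determines the set of arguments. We may thus take
\[
  b(y)=\theta\big(a(y),a^2(y),\dots,a^k(y)\big),\qquad
  p(y,y')=\theta\big(a(b(y)),a^2(b(y')),\dots,a^k(b(y'))\big),
\]
since $\ell$ tells the arguments apart in each case.

Nesting $p$ gives an injective $N$-ary term $p_N$ with $\ell\circ p_N=0$. We interpret $c_n$ by $a^{(s+1)\#n}\circ p_N$. Then $\code$ maps nodes to nodes. We show by induction on $h\leq s$ that, on elements $y$ of height at most $h$, the map $\code$ is injective and the residue of $\ell(\code y)$ modulo $s+1$ is less than $h$.

First consider nodes. The node $\ret x$ is its own code, and it is not the code of any other node. On the code of a node $c_n(\dots)$, the value of $\ell$ is $(s+1)\#n$. On the code of a node $o(\dots)$, the induction hypothesis shows that it is either $0$ or has a residue between $1$ and $h-1$. So the code determines the root symbol and the codes of the children. By the induction hypothesis, it determines the children.

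On general elements, $\code$ is $T_E$ applied to this injection between sets of nodes. The injection has a left inverse, so $\code$ is injective, and $\code y$ is a node only if $y$ is. In all other cases $\ell(\code y)=0$.
\end{proof}

\subsection{Realizers}

By induction on $A\in\mathcal T$, we define an element $\gen n\in\sem A$ for every $n\in\mathcal N$ of type $A$, and a relation $a\Vdash v$ between $\sem A$ and the relevant forms of type $A$. Lemma~\ref{lem:unique} below is proved within the same induction.

\begin{itemize}
\item At $1$ and at products, both definitions are componentwise. At $\iota$, we put $\gen n=\#n$, and $a\Vdash n$ means $a=\#n$.

\item At a sum, $\gen n=\kw{in}_i(\gen n.i)$ with $i=\omega(n)$. We put $\kw{in}_i\,a\Vdash\kw{in}_i\,v$ when $a\Vdash v$.

\item At $A\to B$, the function $\gen n$ maps $a$ to $\gen(n\cdot v)$ if $a\Vdash v$, and to $\gen d_B$ if there is no such $v$. We put $f\Vdash\beta$ if, for some $S$ covering $\beta$,
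\[
  f(\gen u)\Vdash\beta[u](\omega)\quad\text{for all }u\in\Pi_A\setminus S.
\]

\item At $\lst A$, fix distinct $a_0,a_1\in\sem A$ and let $\gen n$ be the word $a_0^{s+1}a_1^{\#n}a_0$. A list realizes a word if it is obtained by replacing each neutral letter $n$ of list type with $\gen n$, and each other letter $v$ with some $a\Vdash v$.

\item At $WA$, we put $\gen n=\sum_{u\in\Pi_A}\bar w_{n,u}\,\delta_{\gen u}$, and for $\WD$ we add $(1-\sum_u\bar w_{n,u})\,\delta_{\gen d_A}$. We put $\mu\Vdash e$ if there are an $S$ covering $e$ and polynomials $P_v\in\mathcal P$, one for each relevant $v$ of type $A$, such that
\[
  \sum_{a\Vdash v}\mu(a)=P_v(\bar w)\ \text{ for all $v$,}
  \qquad\text{and}\qquad
  \cl_S\Big(\sum_vP_v\,\delta_v\Big)=\ex_Se.
\]

\item At $RA$, we put $\gen n=\code\big(c_n((\ret\gen u)_{u\in\Pi_A})\big)$. We put $\code y\Vdash e$ if $y\in R^+\sem A$ has height at most $s$ and \emph{matches} $e$. Matching is defined inductively on nodes and elements:
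\begin{itemize}
\item $\ret a$ matches $\ret v$ if $a\Vdash v$, and $o$-nodes match if their children do;
\item $c_n((y_u)_u)$ matches $n\star\beta$ if $\beta$ is tame and, for some $S$ covering $\beta$, each $y_u$ with $u\notin S$ matches $\beta[u](\omega)$;
\item an $E$-term applied to nodes matches the same term applied to nodes that they match.
\end{itemize}
\end{itemize}

\begin{lemma}\label{lem:unique}
If $a\Vdash v$ and $a\Vdash v'$, then $v=v'$.
\end{lemma}
\begin{proof}
The cases of $1$, $\iota$, products and sums are immediate. The case of functions follows from Lemma~\ref{lem:abs} and the induction hypothesis at the result type.

A relevant list form has at most $s$ letters. It therefore suffices to show that a list splits in at most one way into at most $s$ pieces, each a single element or a word $\gen n$. Consider the first place where two splittings differ. No word $\gen n$ is a prefix of another. So one splitting continues with some $\gen n$, which has $a_1$ at position $s+2$. The other continues with between $1$ and $s$ single elements, followed by the end of the list or by some $\gen n'$. That position is then absent or holds $a_0$, a contradiction.

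At $WA$, the choice of $\bar w$ ensures that $\mu$ determines every $P_v$. If $\mu$ realizes $e$ and $e'$ through $S$ and $S'$, then~\eqref{eq:restrict} gives $\ex_{S\cup S'}e=\ex_{S\cup S'}e'$. Hence $e=e'$ by Lemma~\ref{lem:diagrams}.

At $RA$, the element $y$ is unique by Lemma~\ref{lem:code}. We show that a node or element has at most one match, by induction on the maximum height of the two derivations. For $\kw{ret}$ we use the claim at $A$, for $o$ we use the induction hypothesis, and for $c_n$ we use it together with Lemma~\ref{lem:abs}. Finally, suppose that $y$ is written as an $E$-term in two ways. By the induction hypothesis, matching is a function on the nodes in these terms. Substituting along this function preserves equality modulo $E$.
\end{proof}

\subsection{The separating environment}

For an environment $\rho$ with values in $\mathcal N$, put $\hat\rho=\gen\circ\rho$. In a run that repeats an outcome, $\rho$ need not belong to a call, so we first describe the denotations of subterms of $t_1$ and $t_2$ for arbitrary such $\rho$.

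For a neutral term, define $\nu_\rho(m)\in\mathcal N$ as follows. Put $\nu_\rho(x)=\rho(x)$ and $\nu_\rho(\pi_i\,m)=\nu_\rho(m).i$. For $m\;t$ of type $B$, put $\nu_\rho(m\;t)=\nu_\rho(m)\cdot v$ if $\sem t\hat\rho\Vdash v$, and $d_B$ if there is no such $v$. By the definition of $\gen$,
\begin{equation}\label{eq:neutral}
  \sem m\hat\rho=\gen\nu_\rho(m).
\end{equation}

For a normal term $t$ of type $MA$, we define a \emph{formal value} $F_\rho(t)$. It lies in $R^+\sem A$ if $M=R$. If $M$ is weighted, it is a combination of the $\delta_a$ with polynomial coefficients. We put $F_\rho(\ret t)=\ret\sem t\hat\rho$ and let $F_\rho$ commute with the operations. Writing $n=\nu_\rho(m)$ and $i=\omega(n)$, we put
\begin{align*}
  F_\rho(\cse m{t}{t'})&=
    \begin{cases}
      F_{\rho[x\mapsto n.1]}(t)&\text{if $i=1$,}\\
      F_{\rho[x\mapsto n.2]}(t')&\text{if $i=2$,}
    \end{cases}\\
  F_\rho(\doin xm t)&=
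    \begin{cases}
      c_n\big((F_{\rho[x\mapsto u]}(t))_{u\in\Pi_B}\big)&\text{for $R$,}\\
      \sum_{u\in\Pi_B}w_{n,u}\,F_{\rho[x\mapsto u]}(t)&\text{for $W$,}
    \end{cases}
\end{align*}
where for $\WD$ we add $(1-\sum_uw_{n,u})\,F_{\rho[x\mapsto d_B]}(t)$.

By~\eqref{eq:neutral} and induction on $t$, the denotation $\sem t\hat\rho$ is $\code F_\rho(t)$ for $R$, and is $F_\rho(t)$ evaluated at $\bar w$ for $W$. In the first case, $F_\rho(t)$ has height at most $s$. In the second, it has degree at most $s$, its numerical coefficients lie in $2^{-s}\mathbb Z$, and their absolute values sum to at most $(2N+2)^s$. So the polynomial $P_v$, defined as the sum of the coefficients of all $\delta_a$ with $a\Vdash v$, lies in $\mathcal P$. We write $\bar F_\rho(t)=\sum_vP_v\,\delta_v$.

\begin{lemma}\label{lem:fundamental}
Let $\rho$ take values in $\mathcal N$. For a call $(m,\rho)$ we have $\nu_\rho(m)=\ev m\rho(\omega)$, and for a call $(t,\rho)$ we have $\sem t\hat\rho\Vdash\ev t\rho(\omega)$.
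\end{lemma}
\begin{proof}
All forms in the statement are relevant, by Lemma~\ref{lem:eval}. We use induction on the term. At monadic types we prove the following stronger statements:
\begin{align*}
  &F_\rho(t)\text{ matches }\ev t\rho(\omega)&&\text{for $R$,}\\
  &\cl_S\bar F_\rho(t)=\ex_S\big(\ev t\rho(\omega)\big)\quad\text{whenever }\supp\rho\subseteq S\subseteq\Pi&&\text{for $W$.}
\end{align*}
They imply the claim by the preceding paragraph, taking $S=\supp\rho$.

For $m\;t$, the induction hypothesis shows that the form $v$ in the definition of $\nu_\rho$ is $\ev t\rho(\omega)$. Variables, projections, constructors, returns and operations are immediate. A neutral term used as a normal term is covered by~\eqref{eq:neutral}. In a $\kw{case}$, the same equation gives $\sem m\hat\rho=\kw{in}_i(\gen n.i)$ with $n=\ev m\rho(\omega)$ and $i=\omega(n)$. So the denotation, the formal value and the evaluation all pass to the same call.

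Now let $t$ be the body of a binder $x:B$, and let $u\in\Pi_B\setminus\supp\rho$. Then $(t,\rho[x\mapsto u])$ is a call, whose value at $\omega$ is $\beta[u](\omega)$ by~\eqref{eq:open}. The induction hypotheses for these calls are exactly what is required for $\lambda$ and for $\kw{do}$ in $R$, with the cover $\supp\rho$.

For $\kw{do}$ in a weighted monad, equation~\eqref{eq:clbind}, the induction hypothesis and equation~\eqref{eq:exbind} give
\[
  \cl_S\Big(\sum_{u\in\Pi_B}w_{n,u}\,\bar F_{\rho[x\mapsto u]}(t)\Big)
  =\sum_{u\in\Pi_B\setminus S}w_{n,u}\,\ex_{S\cup\{u\}}\big(\beta[u](\omega)\big)
  =\ex_S(n\star\beta).
\]
For $\WD$, the pair $(t,\rho[x\mapsto d_B])$ is also a call, with some value $e$. By the same calculation, the additional term contributes $\ex_Se-\ex_S(n\star\abs ze)$, in agreement with~\eqref{eq:probbind}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
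The algorithm terminates by Lemmas~\ref{lem:normal}--\ref{lem:eval}. If the tables are equal, so are the denotations, by Proposition~\ref{prop:sound}. Otherwise, Lemmas~\ref{lem:extension} and~\ref{lem:fundamental} show that $\sem{t_1}\hat\rho_0$ and $\sem{t_2}\hat\rho_0$ realize different forms. They are then different by Lemma~\ref{lem:unique}.
\end{proof}

\section{Undecidable cases}\label{sec:limits}

Any equation between computations $c_1$ and $c_2$ is an instance of handler correctness. Indeed, take operations $\op_1,\op_2:\unit\to\unit$, the single equation $\op_1(();y.z\;y)\sim\op_2(();y.z\;y)$, and the clauses $\op_i(\_;\_)\mapsto c_i$. It thus suffices to encode hard problems as equations.

\begin{theorem}
Correctness in $\Lfull$ has the following lower bounds.
\begin{enumerate}
\item It is undecidable for plain clauses that use only the theory of commutative, associative and idempotent choice.
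\item It is undecidable for clauses with admissible types that may define handlers.
\item Truth in higher-order arithmetic is many-one reducible to correctness of plain clauses with arbitrary types. In particular, there is a handler that is well typed if and only if the continuum hypothesis holds.
\end{enumerate}
\end{theorem}
\begin{proof}
For (1) and (2), we use Trakhtenbrot's theorem~\cite{Trakhtenbrot}: it is undecidable whether a relational first-order sentence $\varphi$ has a finite model. We may assume that $\varphi$ does not use equality, which can be axiomatized as a congruence.

(1) Computations denote nonempty finite sets. Take a variable $c$ for a procedure that returns elements of $\iota$, a Boolean-valued procedure $P$ for each relation symbol, and a Boolean-valued procedure $g$ on thunked Boolean computations. Write $g\{e\}$ for $g\,(\kw{fun}\;\_\mapsto e)$, and define
\[
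  P(\vec x)^\dagger=P\;\vec x,\qquad
  (\psi\vee\chi)^\dagger=\psi^\dagger\oplus\chi^\dagger,\qquad
  (\exists x.\psi)^\dagger=\doin x{c\,()}\psi^\dagger,\qquad
  (\neg\psi)^\dagger=g\{\psi^\dagger\}.
\]
Say that a Boolean computation \emph{holds} if it contains $\true$. Put
\begin{align*}
  e_1&=\doin b{g\{\ret\false\}}\ite b{\varphi^\dagger}{\ret\false},\\
  e_2&=g\{\ret\true\}\oplus g\{\ret\true\oplus\ret\false\}\oplus\ret\false.
\end{align*}
We have $e_1\oplus e_2\neq e_2$ exactly when $e_1$ holds and $e_2$ does not. This means that $g$ acts as negation on all three Boolean computations and that $\varphi^\dagger$ holds. For such $g$, the computation $\varphi^\dagger$ holds exactly when $\varphi$ is true in the structure with universe $c\,()$. Every finite structure arises in this way. So $e_1\oplus e_2=e_2$ is valid if and only if $\varphi$ has no finite model.

(2) Use the empty theory and the theory of $\mathit{choose}$ with no equations, which are both admissible. Let $\mathit{lift}$ be the handler from the first to the second that only returns its argument. Let $\mathit{any}$ be the handler in the other direction that computes the disjunction of the leaves of a Boolean computation. Translate formulae to pure computations, with pure variables for the relations, the usual Boolean connectives, and
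\[
  (\exists x.\psi)^\dagger=\kw{with}\;\mathit{any}\;\kw{handle}\;
    \big(\doin x{c\,()}\kw{with}\;\mathit{lift}\;\kw{handle}\;\psi^\dagger\big).
\]
The universe is now the set of leaves of $c\,()$. So $\varphi^\dagger=\ret\false$ is valid if and only if $\varphi$ has no finite model.

(3) By Lemma~\ref{lem:quotient}, the type $\unit\to\unit\,!\,\{\mathit{tick}\}/\emptyset$, where $\mathit{tick}:\unit\to\unit$, denotes $\mathbb N$, and pure function types give the full type hierarchy over it. Zero and successor are plain, and they suffice for higher-order arithmetic. For each formula $\varphi(\vec x)$, we construct a type $Z$ and plain values $v,v':Z$ whose classes are equal exactly when $\varphi(\vec x)$ is true. For an equation, we take the thunks of its two sides. For a conjunction, we take pairs.

For $\exists y.\varphi(\vec x,y)$, take three operations $a$, $b$ and $m$ with result type $\unit$, and the equations
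\[
  a(\vec x;\_.z\,())\sim m((\vec x,y,v);\_.z\,()),\qquad
  b(\vec x;\_.z\,())\sim m((\vec x,y,v');\_.z\,()).
\]
These only identify single calls, so the free model on one generator is the free monoid on the resulting classes of calls. A call $m(\vec x,y,\cdot)$ can be directly identified only with $a(\vec x)$ or $b(\vec x)$. So these two calls are identified exactly when $v=v'$ for some $y$. We take their thunks.

Finally, $v\neq v'$ holds exactly when there exists a pure function $g$ from $Z$ to $\bool$ with $g\;v=\ret\true$ and $g\;v'=\ret\false$. This reduces negation to the previous cases. The continuum hypothesis is a sentence of third-order arithmetic.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Related work}

\paragraph{Correctness of handlers}
The closest result is due to Plotkin and Pretnar~\cite{PP13}. For a global theory, they show that correctness of simple handlers is $\Pi^0_2$-complete. For uniformly simple handlers, whose clauses are first-order and parametric in the result type, they reduce correctness to provability in the theory. Theorem~\ref{thm:main} allows clauses to use the results of their continuations, to pass state and to be higher-order, and it covers equations that hold only by induction. The calculus, its relational semantics and $\Lfull$ are due to Luk\v{s}i\v{c} and Pretnar~\cite{LP}. Kura~\cite{Kura} proves an equational calculus of handlers with effect theories complete for a class of categorical models. We instead decide truth in the intended model, which validates more equations, such as~\eqref{eq:yield}.

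\paragraph{Equality in typed $\lambda$-calculi}
Friedman~\cite{Friedman} showed that $\beta\eta$-equality is equality in the set-theoretic model, and Dougherty and Subrahmanyam~\cite{DS} extended this to sums. Decision procedures for sums were given by Ghani~\cite{Ghani}, by Altenkirch, Dybjer, Hofmann and Scott~\cite{ADHS}, and, with the empty type, by Scherer~\cite{Scherer}. These results give Theorem~\ref{thm:meta} without monads and lists. Our realizers adapt Friedman's partial surjections, and the requirement that a guard under a binder mention the bound name comes from~\cite{ADHS}. Ahman and Staton~\cite{AS} normalize effectful terms modulo an algebraic theory, and our forms for resumptions are close to theirs. Their result concerns provable equality.

\paragraph{Finite structures}
Lemma~\ref{lem:extension} is a version of Fagin's extension axioms~\cite{Fagin}, and Lemma~\ref{lem:diagrams} follows the triangularity argument for the linear independence of homomorphism counts~\cite{Lovasz}. Boja\'nczyk, Fabia\'nski and Stefa\'nski~\cite{BFS} prove that equivalence is undecidable at higher-order types in a recursion-free language for polyregular functions, a result similar in spirit to those of Section~\ref{sec:limits}.

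\subsection{Future work}

\paragraph{Further theories}
We have not classified all theories. The most prominent case that we leave open is that of clauses which run in the list monad, so that unknown lists may be iterated over as well as concatenated. We also do not treat primitive tests on $\iota$, such as equality or order.

\paragraph{Recursion}
Tree equivalence of higher-order recursion schemes is undecidable~\cite{XS}, so we do not expect Theorem~\ref{thm:main} to extend to clauses with unrestricted recursion. It may extend to clauses with first-order loops.

\paragraph{Implementation}
We have made no attempt to be efficient. The algorithm does not use the pool or the random oracle, which occur only in the proof. It is therefore natural to represent tables by decision diagrams and to test the procedure on existing libraries of handlers.

\begin{thebibliography}{99}

\bibitem{AS}
Danel Ahman and Sam Staton.
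\newblock Normalization by evaluation and algebraic effects.
\newblock {\em Electr. Notes Theor. Comput. Sci.}, 298:51--69, 2013.

\bibitem{ADHS}
Thorsten Altenkirch, Peter Dybjer, Martin Hofmann, and Philip Scott.
\newblock Normalization by evaluation for typed lambda calculus with coproducts.
\newblock In {\em LICS 2001}, pages 303--310. IEEE, 2001.

\bibitem{BFS}
Miko{\l}aj Boja\'nczyk, Grzegorz Fabia\'nski, and Rafa{\l} Stefa\'nski.
\newblock Polyregular equivalence is undecidable in higher-order types.
\newblock arXiv:2604.11935, 2026.

\bibitem{DS}
Daniel~J. Dougherty and Ramesh Subrahmanyam.
\newblock Equality between functionals in the presence of coproducts.
\newblock {\em Inf. Comput.}, 157:52--83, 2000.

\bibitem{Fagin}
Ronald Fagin.
\newblock Probabilities on finite models.
\newblock {\em J. Symb. Log.}, 41(1):50--58, 1976.

\bibitem{Friedman}
Harvey Friedman.
\newblock Equality between functionals.
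\newblock In {\em Logic Colloquium}, volume 453 of {\em Lecture Notes in Mathematics}, pages 22--37. Springer, 1975.

\bibitem{Ghani}
Neil Ghani.
\newblock $\beta\eta$-equality for coproducts.
\newblock In {\em TLCA 1995}, pages 171--185. Springer, 1995.

\bibitem{Heckmann}
Reinhold Heckmann.
\newblock Probabilistic domains.
\newblock In {\em CAAP 1994}, pages 142--156. Springer, 1994.

\bibitem{HPP}
Martin Hyland, Gordon~D. Plotkin, and John Power.
\newblock Combining effects: sum and tensor.
\newblock {\em Theor. Comput. Sci.}, 357:70--99, 2006.

\bibitem{Kura}
Satoshi Kura.
\newblock On complete categorical semantics for effect handlers.
\newblock arXiv:2602.03275, 2026.

\bibitem{Lovasz}
L\'aszl\'o Lov\'asz.
\newblock {\em Large Networks and Graph Limits}.
\newblock American Mathematical Society, 2012.

\bibitem{LP}
\v{Z}iga Luk\v{s}i\v{c} and Matija Pretnar.
\newblock Local algebraic effect theories.
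\newblock {\em J. Funct. Program.}, 30:e13, 2020.

\bibitem{Moggi}
Eugenio Moggi.
\newblock Notions of computation and monads.
\newblock {\em Inf. Comput.}, 93(1):55--92, 1991.

\bibitem{Pitts}
Andrew~M. Pitts.
\newblock {\em Nominal Sets: Names and Symmetry in Computer Science}.
\newblock Cambridge University Press, 2013.

\bibitem{PP03}
Gordon~D. Plotkin and John Power.
\newblock Algebraic operations and generic effects.
\newblock {\em Applied Categorical Structures}, 11(1):69--94, 2003.

\bibitem{PP13}
Gordon~D. Plotkin and Matija Pretnar.
\newblock Handling algebraic effects.
\newblock {\em Logical Methods in Computer Science}, 9(4), 2013.

\bibitem{Scherer}
Gabriel Scherer.
\newblock Deciding equivalence with sums and the empty type.
\newblock In {\em POPL 2017}, pages 374--386. ACM, 2017.

\bibitem{Trakhtenbrot}
Boris~A. Trakhtenbrot.
\newblock The impossibility of an algorithm for the decision problem on finite classes.
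\newblock {\em Doklady Akad. Nauk SSSR}, 70:569--572, 1950.

\bibitem{Watkins}
Kevin Watkins, Iliano Cervesato, Frank Pfenning, and David Walker.
\newblock A concurrent logical framework: the propositional fragment.
\newblock In {\em TYPES 2003}, pages 355--377. Springer, 2004.

\bibitem{XS}
Mingkun Xiao and Yixuan Sun.
\newblock Tree equivalence of higher-order recursion schemes is undecidable.
\newblock arXiv:2610.39678, 2026.

\end{thebibliography}

\end{document}
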